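\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\newcommand{\epi}{\varepsilon_{\iota}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}

\begin{document}

\title{On involutions and their centralizers in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We bound the numbers of involutions in cosets of finite groups, and we use these bounds to obtain a sharp form of the Brauer--Fowler theorem. Guralnick and Robinson proved that $[G:F(G)] < |C_G(t)|^4$ for every involution $t$ of a finite group $G$, where $F(G)$ is the Fitting subgroup, and they left open whether the exponent $4$ can be lowered. We prove that $[G:F(G)] < |C_G(t)|^3$, which is best possible. More precisely, we show that $|G| \leq T(F(G)) \, |C_G(t)|^3$ for every automorphism $t$ of $G$ with $t^2=1$, where $T$ denotes the character degree sum. The main tool is the formula which counts the involutions in a coset by means of twisted Frobenius--Schur indicators. We also obtain a weighted count of involutions in permutation groups, and an application to periodic groups.
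\end{abstract}

\section{Introduction}

An \emph{involution} of a group $G$ is an element of order $2$. If $G$ is finite, then its \emph{Fitting subgroup} $F(G)$ is its largest nilpotent normal subgroup, its \emph{class number} $k(G)$ is the number of its conjugacy classes, and its \emph{character degree sum} $T(G)$ is the sum of the degrees of its irreducible complex characters. By the theorem of Frobenius and Schur, the equation $g^2=1$ has at most $T(G)$ solutions in $G$. An involution $t$ with a small centralizer $C_G(t)$ has many conjugates, and so it forces $T(G)$ to be large.

Brauer and Fowler \cite{BrFo55} proved that the order of a finite simple group is bounded in terms of the order of the centralizer of any of its involutions. The dihedral groups show that for general $G$ one can only expect to bound an index such as $[G:F(G)]$. Guralnick and Robinson \cite{GuRo20} found a polynomial bound, namely
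\begin{equation} \label{four}
|G| < k(F(G)) \, |C_G(t)|^4, \quad \text{and so} \quad [G:F(G)] < |C_G(t)|^4,
\end{equation}
for every involution $t \in G$. They observed that the groups $\SL(2,2^n)$ rule out any exponent less than $3$, and they left open whether the exponent $4$ can be improved. They also proved that the exponent $3$ suffices when $G$ is almost simple, and that every group of even order has \emph{some} involution for which it suffices. To our knowledge, \eqref{four} has remained the best bound for an arbitrary involution. We settle the question by showing that
\begin{equation} \label{three}
|G| < T(F(G)) \, |C_G(t)|^3, \quad \text{and so} \quad [G:F(G)] < |C_G(t)|^3,
\end{equation}
for every finite group $G$ and every involution $t \in G$.

Our starting point is the method of Taylor and Vinroot \cite{TaVi18}, who compare the number of involutions in a coset of a group with its character degree sum, in order to compute twisted Frobenius--Schur indicators of orthogonal groups. They use the case of equality in this comparison, while we use the inequality, which we recall in Section \ref{Pre}. Applied once to $G$, together with the bound on $k(G)$ from \cite{GuRo06}, it gives the exponent $4$. We apply it instead to many sections of $G$, and we give each involution a weight which records how it acts on the section below.

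In Section \ref{NumInvols} we carry this out for solvable groups in Theorem \ref{solvable}, and for permutation groups in Theorem \ref{perm}. The use of Kn\"{o}rr's theorem on consecutive factors of the Fitting series goes back to \cite{GuRo06}. The saving here comes from the weights, and from passing in each factor to a subgroup which already accounts for all of the involutions in a given coset. The induction through orbits and blocks for permutation groups is modeled on the known bounds for their class numbers \cite{KoRo93, GaMa15}. In Section \ref{Simple} we prove a weighted count for simple groups and their direct products. These results are combined in Section \ref{Cent}, where \eqref{three} is proved in Theorem \ref{main}, along with a version for automorphisms. We recover \eqref{four} in Corollary \ref{recover}, and we extend the bound to periodic groups in Corollary \ref{periodic}. Theorem \ref{solvable} does not depend on the classification of finite simple groups, but the later results do.

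\section{Preliminaries} \label{Pre}

\subsection{Characters and Frobenius--Schur indicators}

All groups are finite, except in Corollary \ref{periodic}. We write $x^g = g^{-1}xg$ and $x^G = \{x^g \mid g \in G\}$. For a subset $X$ of a group, we let
$$ I(X) = \{ x \in X \mid x^2 = 1 \} \quad \text{and} \quad i(X) = |I(X)|,$$
so that the identity is counted whenever it lies in $X$.

Let $\iota$ be an automorphism of a group $N$ with $\iota^2=1$. The \emph{twisted Frobenius--Schur indicator} of $\chi \in \Irr(N)$ is $\epi(\chi) = \frac{1}{|N|} \sum_{g \in N} \chi(g \, \iota(g))$. Kawanaka and Matsuyama \cite{KaMa90} proved that $\epi(\chi) \in \{0, 1, -1\}$, and we have \cite[Proposition 1]{BuGi04}
\begin{equation} \label{FS}
\sum_{\chi \in \Irr(N)} \epi(\chi) \chi(1) = \# \{ g \in N \mid \iota(g) = g^{-1} \}.
\end{equation}
We use this in the following form, for which one may compare \cite[Lemma 2.2 and Theorem 5.1]{TaVi18}.

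\begin{lemma} \label{count}
If $N$ is a normal subgroup of $E$ and $t \in E$, then
$$ i(Nt) \leq T(N) \leq \left( k(N) |N| \right)^{1/2}.$$
\end{lemma}
\begin{proof} For the first inequality we may assume that $I(Nt)$ is non-empty, and then that $t^2=1$. For $g \in N$, we have $(gt)^2=1$ if and only if $g^t = g^{-1}$. Now apply \eqref{FS}, with $\iota$ given by conjugation by $t$. The second inequality follows from $\sum_{\chi} \chi(1)^2 = |N|$ by Cauchy--Schwarz.
\end{proof}

The next observation is the basis of each of our inductions.

\begin{lemma} \label{fibers}
Let $N$ be a normal subgroup of $E$, let $t \in E$, let $f$ be a homomorphism defined on $E$, and let $K = N \cap \ker f$. Then $f$ maps $I(Nt)$ into $I(f(N)f(t))$, and the fiber of this map which contains $s \in I(Nt)$ is $I(Ks)$.
\end{lemma}
\begin{proof} Two elements of $Nt$ have the same image under $f$ exactly when they differ by an element of $K$.
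\end{proof}

\subsection{Class numbers}

We will need three known bounds. The first is due to Gallagher \cite{Ga70}, and the third to Garonzi and Mar\'{o}ti \cite{GaMa15}. The second is due to Kn\"{o}rr \cite{Kn84}, and is a special case of the $k(GV)$ theorem \cite{GMRS04}.

\begin{lemma} \label{known} The following hold.
\begin{enumerate}
\item[(1)] If $N$ is a normal subgroup of $X$, then $k(X) \leq k(N) k(X/N)$.
\item[(2)] If $M$ is a nilpotent $p'$-group acting faithfully on an elementary abelian $p$-group $W$, then $k(W \rtimes M) \leq |W|$.
\item[(3)] If $P \leq \Sym(m)$ and $m \geq 4$, then $k(P) \leq 5^{(m-1)/3}$.
\end{enumerate}
\end{lemma}

We say that a group $M$ acts \emph{completely reducibly} on an abelian group $W$ if $W$ is a direct product of irreducible $M$-invariant subgroups, possibly for different primes. By Clifford's theorem, this property passes to normal subgroups of $M$.

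\begin{lemma} \label{nilp}
If $M$ is nilpotent and acts faithfully and completely reducibly on the abelian group $W$, then $k(W \rtimes M) \leq |W|$.
\end{lemma}
\begin{proof} We use induction on $|W|$, the case $W=1$ being trivial. Write $W = W_1 \times W_2$, where both factors are $M$-invariant and $W_1$ is an irreducible $p$-group, and let $C = C_M(W_1)$. The nilpotent group $M/C$ acts faithfully and irreducibly on $W_1$, so it is a $p'$-group, and $k(W_1 \rtimes M/C) \leq |W_1|$ by Lemma \ref{known}(2). The kernel of $W \rtimes M \rightarrow W_1 \rtimes M/C$ is $W_2 \rtimes C$, and $C$ acts faithfully and completely reducibly on $W_2$. The claim follows by induction and Lemma \ref{known}(1).
\end{proof}

\section{Numbers of Involutions} \label{NumInvols}

\subsection{Solvable groups}

If $u$ acts on an abelian group $W$, then the elements of $W$ inverted by $u$ form a subgroup, and we denote its index by
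$$ \beta_W(u) = [W : \{ w \in W \mid w^u = w^{-1} \}].$$

\begin{lemma} \label{layer}
Let $E$ act on an abelian group $W$, and let $M$ be a nilpotent normal subgroup of $E$ which acts faithfully and completely reducibly on $W$. Then for any $s \in E$,
$$ \sum_{u \in I(Ms)} \beta_W(u)^{-2/3} \leq |M|^{2/3}.$$
\end{lemma}
\begin{proof} In $W \rtimes E$, an element $wu$ with $w \in W$ and $u \in E$ satisfies $(wu)^2=1$ if and only if $u^2=1$ and $u$ inverts $w$. Applying Lemmas \ref{count} and \ref{nilp} to the normal subgroup $WM$, we get
$$ |W| \sum_{u \in I(Ms)} \beta_W(u)^{-1} = i(WMs) \leq \left( k(WM) |W| |M| \right)^{1/2} \leq |W| |M|^{1/2}.$$
The sum has at most $|M|$ terms, so H\"{o}lder's inequality gives
$$ \sum_{u \in I(Ms)} \beta_W(u)^{-2/3} \leq |M|^{1/3} \Big( \sum_{u \in I(Ms)} \beta_W(u)^{-1} \Big)^{2/3} \leq |M|^{2/3}. \qedhere$$
\end{proof}

The two exponents in Lemma \ref{layer} agree up to sign, and this is what allows us to iterate it.

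\begin{theorem} \label{solvable}
Let $R$ be a solvable normal subgroup of $E$, and let $t \in E$. Then
$$ i(Rt) \leq |R|^{2/3} \, T(F(R))^{1/3}.$$
\end{theorem}
\begin{proof} We may assume that $R \neq 1$. Let $1 = F_0 < F_1 < \cdots < F_h = R$ be the Fitting series of $R$. For $1 \leq j \leq h$, put
$$ L_j = F_j/F_{j-1} = F(R/F_{j-1}) \quad \text{and} \quad W_j = L_j/\Phi(R/F_{j-1}),$$
where $\Phi$ denotes the Frattini subgroup. By a theorem of Gasch\"{u}tz \cite[Theorem 1.12]{MaWo93}, $W_j$ is abelian, and $R/F_j$ acts faithfully and completely reducibly on it. All of these sections are characteristic in $R$, so the whole group $E/F_j$ acts on $W_j$.

Let $X_j$ be the image of the coset $Rt$ in $E/F_j$. For $1 \leq j \leq h$, write $\beta_j = \beta_{W_j}$, and define
$$ \sigma_j = \sum_{v \in I(X_j)} \beta_j(v)^{-2/3}.$$
Since $X_h$ has only one element, we have $\sigma_h \leq 1$.

Fix $j \geq 1$ and $v \in I(X_j)$. Let $Y(v)$ be the fiber over $v$ of the map $I(X_{j-1}) \rightarrow I(X_j)$, and suppose that it contains an element $s$. Then $Y(v) = I(L_j s)$ by Lemma \ref{fibers}. Let $M$ be the full preimage in $L_j$ of the subgroup of $W_j$ inverted by $v$. Then $M$ is normal in $L_j$, and is normalized by $s$. If $x \in L_j$ and $(xs)^2=1$, then $s$ inverts $x$, and so $x \in M$. Thus
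\begin{equation} \label{shrink}
Y(v) = I(Ms), \quad \text{where} \quad |M| = |L_j|/\beta_j(v).
\end{equation}

Suppose first that $j \geq 2$. The group $M$ is nilpotent and subnormal in $R/F_{j-1}$, so it acts faithfully and completely reducibly on $W_{j-1}$. By \eqref{shrink} and Lemma \ref{layer}, applied to $M\langle s \rangle$, we have
$$ \sum_{u \in Y(v)} \beta_{j-1}(u)^{-2/3} \leq |L_j|^{2/3} \beta_j(v)^{-2/3}.$$
This also holds if $Y(v)$ is empty. Summing over $v$ gives $\sigma_{j-1} \leq |L_j|^{2/3} \sigma_j$, and it follows that $\sigma_1 \leq [R:F_1]^{2/3}$.

Now take $j=1$. Then $|Y(v)| \leq |F_1|/\beta_1(v)$ by \eqref{shrink}, and $|Y(v)| \leq T(F_1)$ by Lemma \ref{count}. Hence $|Y(v)| \leq (|F_1|/\beta_1(v))^{2/3} \, T(F_1)^{1/3}$. Summing over $v$, we obtain
$$ i(Rt) \leq |F_1|^{2/3} \, T(F_1)^{1/3} \sigma_1 \leq |R|^{2/3} \, T(F_1)^{1/3}. \qedhere$$
\end{proof}

\subsection{Permutation groups}

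If $s$ is a permutation with $s^2=1$, we let $c(s)$ be the number of its $2$-cycles. For the rest of the paper we fix
$$ z = \sqrt{30}.$$
The reason for this value will appear in Proposition \ref{products}. For primitive groups we use the following result of Liebeck and Saxl \cite[Theorem 2]{LiSa91}.

\begin{lemma} \label{mindeg}
Let $E$ be a primitive permutation group of degree $m$. Then one of the following holds.
\begin{enumerate}
\item[(1)] Every non-identity element of $E$ moves at least $m/3$ points.
\item[(2)] We have $\Alt(a)^r \leq E \leq \Sym(a) \wr \Sym(r)$ with $a \geq 5$, where $\Sym(a)$ acts on $\ell$-element subsets for some $1 \leq \ell \leq a/2$, and the wreath product has the product action of degree $m = \binom{a}{\ell}^r$.
\end{enumerate}
\end{lemma}

Lemmas \ref{count} and \ref{known}(3) bound the number of involutions in a permutation group $P$ by $|P|^{1/2}$ times a factor which is exponential in the degree. The point of the next result is that only the support of each involution need be paid for.

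\begin{theorem} \label{perm}
Let $\Delta$ be a finite set, let $P \leq \Sym(\Delta)$, and let $t \in \Sym(\Delta)$ normalize $P$. Then
$$ \sum_{s \in I(Pt)} z^{-c(s)} \leq |P|^{1/2}.$$
\end{theorem}
\begin{proof} Denote the sum by $Z(Pt)$. We use induction on $m = |\Delta|$, the cases $m \leq 1$ being trivial. We may assume that $t^2=1$, and we let $E = P\langle t \rangle$.

First suppose that $E$ is intransitive, and write $\Delta$ as a disjoint union of non-empty invariant subsets $\Delta_1$ and $\Delta_2$. Let $P_1$ be the group induced by $P$ on $\Delta_1$, and let $K$ be the kernel of $P \rightarrow P_1$, which is faithful on $\Delta_2$. By Lemma \ref{fibers}, the elements of $I(Pt)$ with a given restriction $s_1$ to $\Delta_1$ form a set $I(Ks)$, if there are any. By induction on $\Delta_2$, they contribute at most $z^{-c(s_1)} |K|^{1/2}$ to the sum. Summing over $s_1$, and using induction on $\Delta_1$, we get $Z(Pt) \leq |P_1|^{1/2} |K|^{1/2} = |P|^{1/2}$.

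Next suppose that $E$ is transitive and preserves a system of blocks of size $b$, where $1 < b < m$. Let $K$ be the kernel of the action of $P$ on the blocks. Let $s \in I(Pt)$, and let $\bar{s}$ be the permutation which it induces on the blocks. We claim that
\begin{equation} \label{block}
Z(Ks) \leq |K|^{1/2} z^{-c(\bar{s})}.
\end{equation}
If $c(\bar{s})=0$, then $K\langle s \rangle$ is intransitive, and \eqref{block} follows from the previous paragraph. Suppose that $c(\bar{s}) = n > 0$. Let $\Delta_0$ be the union of the blocks fixed by $\bar{s}$, let $K_0$ be the group induced by $K$ on $\Delta_0$, and let $K_1$ be the kernel of $K \rightarrow K_0$. Each $u \in I(Ks)$ has exactly $bn$ cycles of length $2$ outside of $\Delta_0$. The group $K_1$ is faithful on the $2bn \geq 4$ points outside of $\Delta_0$, so Lemmas \ref{count} and \ref{known}(3) give $i(K_1 u) \leq 5^{bn/3} |K_1|^{1/2}$. By Lemma \ref{fibers} and induction on $\Delta_0$, we have
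$$ Z(Ks) \leq |K_0|^{1/2} \, |K_1|^{1/2} \left( 5^{1/3}/z \right)^{bn} \leq |K|^{1/2} \left( 5^{2/3}/z^2 \right)^n \leq |K|^{1/2} z^{-n},$$
since $b \geq 2$ and $5^{2/3} < z$. This proves \eqref{block}. Summing over $\bar{s}$, and using induction on the set of blocks, we get $Z(Pt) \leq |K|^{1/2} |P/K|^{1/2} = |P|^{1/2}$.

From now on, suppose that $E$ is primitive. The identity contributes at most $1$ to the sum, and any other element contributes at most $1/z$. Thus $Z(Pt) \leq 1 + (|P|-1)/z$, and this is at most $|P|^{1/2}$ when $|P|^{1/2} + 1 \leq z$. Since $\sqrt{20}+1 < \sqrt{30}$, we may assume that $|P| \geq 21$, and in particular that $m \geq 4$.

In case (1) of Lemma \ref{mindeg}, we have $c(s) \geq m/6$ for every involution $s \in E$. Lemmas \ref{count} and \ref{known}(3), with $z > 5$, give
$$ Z(Pt) \leq 1 + |P|^{1/2} \, 5^{(m-1)/6} z^{-m/6} \leq 1 + 5^{-1/6} |P|^{1/2}.$$
This is at most $|P|^{1/2}$, because $(1 - 5^{-1/6})\sqrt{21} > 1$.

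Consider case (2) of Lemma \ref{mindeg} with $\ell = r = 1$. Since $[E:P] \leq 2$, the group $P$ contains $\Alt(m)$. Let $y_m$ be the sum of $z^{-c(s)}$ over all $s \in I(\Sym(m))$, so that $Z(Pt) \leq y_m$. Sorting these elements by the image of the last point gives
$$ y_m = y_{m-1} + (m-1) y_{m-2}/z.$$
Since $y_0 = y_1 = 1$ and $z > 5$, we have $y_3 < 1.6 < \sqrt{3}$ and $y_4 < 2.32 < \sqrt{12}$. It follows by induction that for all $m \geq 5$,
$$ y_m \leq \left( \frac{(m-1)!}{2} \right)^{1/2} \left( 1 + \frac{\sqrt{m-1}}{5} \right) \leq \left( \frac{m!}{2} \right)^{1/2} \leq |P|^{1/2}.$$

Finally, consider case (2) with $(\ell, r) \neq (1,1)$. The wreath product also has its natural faithful action on $ar$ points, and $ar < m$. We claim that every involution $s \in E$ moves at least $ar$ points of $\Delta$. If $r=1$, then $s$ exchanges two letters, and it moves each $\ell$-element subset which contains exactly one of them. There are $2\binom{a-2}{\ell-1} \geq 2(a-2) \geq a$ such subsets. If $r \geq 2$, put $n = \binom{a}{\ell} \geq a$. If $s$ lies in the base group, then it moves at least $2n^{r-1}$ points. Otherwise it fixes at most $n^{r-1}$ points, and so again it moves at least $2n^{r-1}$. Since $2n^{r-1} \geq ar$, the claim holds. Thus $c(s)$ can only decrease when we pass to the action on $ar$ points, and the result follows by induction.
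\end{proof}

\section{Simple Groups} \label{Simple}

Theorem \ref{solvable} fails without solvability, since $i(\Alt(5)) = 16 > 60^{2/3}$. For simple groups we therefore weight each element by the square root of the size of its class. We identify a group with trivial center with its group of inner automorphisms.

\begin{proposition} \label{simple}
Let $S$ be a non-abelian simple group. For any $t \in \Aut(S)$, we have
$$ \sum_{s \in I(St)} |s^{\Aut(S)}|^{1/2} < |S|.$$
\end{proposition}
\begin{proof} We first consider $S = \PSL(2,q)$, which includes $\Alt(5)$ and $\Alt(6)$. Since $\PSL(2,5) \cong \PSL(2,4)$, we may assume that $q \geq 4$ is even or that $q \geq 7$ is odd. If $q$ is even, then $S = \PGL(2,q)$ has one class of involutions, of size $q^2-1$. If $q$ is odd, then $\PGL(2,q)$ has two such classes, one inside $S$ and one outside, of sizes $q(q \pm 1)/2$ in some order. There are involutions in $\Aut(S) \setminus \PGL(2,q)$ only when $q = q_0^2$. They are then all conjugate under $\PGL(2,q)$ to a field automorphism \cite[Proposition 4.9.1(d)]{GLS98}, and there are $q_0(q+1)$ of them.

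Thus each coset of $S$ meets at most one $\Aut(S)$-class of involutions. This class has size at most $n$, where $n = q^2-1$ for $q$ even and $n = q(q+1)/2$ for $q$ odd, and so the sum is at most $1 + n^{3/2}$. For $q$ even we have
$$ |S| - n^{3/2} = n \big( q - \sqrt{q^2-1} \big) > \frac{q^2-1}{2q} > 1.$$
For odd $q \geq 7$ we have $\sqrt{n} < q - 3/2$, so that $|S| - n^{3/2} = n(q-1-\sqrt{n}) > n/2 > 1$.

Now let $S$ be any other simple group. Put $k = k(S)$, and let $o$ be the order of the derived subgroup of $\Out(S)$. A conjugacy class of $\Aut(S)$ meets at most $o$ cosets of $S$. By Lemma \ref{count}, the sum has at most $T(S)$ terms, and each term is at most $(o \, T(S))^{1/2}$. The sum is then at most $o^{1/2} (k|S|)^{3/4}$, and it is enough to show that
\begin{equation} \label{criterion}
o^2 k^3 < |S|.
\end{equation}
Several small groups will be left over below. For these, \eqref{criterion} is read off from the second table of the Appendix.

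If $S = \Alt(n)$ with $n \geq 7$, then $o=1$. For $n \geq 11$ we have $k^3 \leq 5^{n-1} < n!/2$ by Lemma \ref{known}(3), which leaves $7 \leq n \leq 10$. If $S$ is a sporadic group or the Tits group, then $o=1$ and $k \leq 194$ by \cite{Atlas}. This leaves the five sporadic groups of order less than $10^7$.

The groups ${^2B_2}(q)$, ${^2G_2}(q)$, and ${^2F_4}(q)$, with $q \geq 8$, $q \geq 27$, and $q \geq 8$ respectively, have $o=1$. Their class numbers are $q+3$, $q+8$, and $q^2+4q+17$ (see \cite[Section 4]{FuGu12}), and their orders exceed $q^5/2$, $q^7/2$, and $q^{26}/2$. So \eqref{criterion} holds for these groups.

In the remaining cases $S$ is a Chevalley or Steinberg group over the field with $q$ elements. Let $r$ and $D$ be the rank and dimension of the corresponding algebraic group, and let $d$ be the order of the group of outer diagonal automorphisms. By \cite[Theorem 2.5.12]{GLS98}, $\Out(S)$ is a split extension of this group by the group of field and graph automorphisms. The latter is abelian, except in type $D_4$, where its derived subgroup has order $3$. So $o \leq 3d$ in type $D_4$. In all other types we have $o \leq d$, with $o=1$ if $d \leq 2$, and $o \leq 2$ if the outer diagonal group is cyclic of order $4$.

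If $S$ is $\PSL(3,q)$ or $\PSU(3,q)$, then $k \leq (q^2+q+12)/d$ by the formulas of Macdonald \cite{Ma81}. For $q \geq 4$ this gives
$$ o^2 k^3 \leq 8q^6/d < q^3(q^2-1)(q^3-1)/d \leq |S|.$$
Since $\PSL(3,2) \cong \PSL(2,7)$, this leaves $q=3$.

For all other types, we use the bound of Fulman and Guralnick \cite[Corollary 1.2]{FuGu12} that
$$ k \leq \lambda q^r, \quad \text{where} \quad \lambda = \min \{ 15.2, \; 1 + 30/q \}.$$
The order formulas give $|S| > q^D/(2d)$, and so \eqref{criterion} holds whenever
\begin{equation} \label{Liecriterion}
q^{D-3r} \geq 2 d o^2 \lambda^3.
\end{equation}
The first table of the Appendix gives $D-3r$ and an upper bound for $do^2$ in each type, and lists the groups for which these do not yield \eqref{Liecriterion}. Each of those groups appears in the second table, and the proof is complete.
\end{proof}

We now pass to a direct product $S = S_1 \times \cdots \times S_m$ of non-abelian simple groups, with $m \geq 1$. Let $\pi: \Aut(S) \rightarrow \Sym(m)$ be the action on the factors, and let
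$$ A = \ker \pi = \Aut(S_1) \times \cdots \times \Aut(S_m).$$
We use the fact that $|\Out(S_j)| \leq |S_j|/30$ for every non-abelian simple group $S_j$, see \cite[Lemma 2.2]{Qu04}.

\begin{proposition} \label{products}
Let $S \leq B \leq A$, and let $t \in \Aut(S)$ normalize $B$ and satisfy $t^2=1$. Then
$$ \sum_{s \in I(Bt)} |s^A|^{1/2} \leq |B| \, z^{-c(\pi(t))},$$
and the inequality is strict if $\pi(t)=1$.
\end{proposition}
\begin{proof} We use induction on the number of orbits of $\langle \pi(t) \rangle$. If $m=1$, then $Bt$ is a union of $[B:S]$ cosets of $S$, and the strict inequality follows from Proposition \ref{simple}.

Suppose that $m=2$ and that $t$ exchanges $S_1$ and $S_2$. Each $s \in I(Bt)$ exchanges the two factors as well. It therefore inverts exactly $|S_1|$ elements of $S$, and $C_A(s)$ is a diagonal copy of $\Aut(S_1)$. So $i(Bt) \leq [B:S] \, |S_1|$ and $|s^A| = |\Aut(S_1)|$, and the sum is at most
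$$ [B:S] \, |S_1| \, |\Aut(S_1)|^{1/2} = |B| \left( \frac{|\Out(S_1)|}{|S_1|} \right)^{1/2} \leq |B|/z.$$

If there is more than one orbit, write $S = S' \times S''$, where $S'$ is the product of the factors in one orbit. Correspondingly we have $A = A' \times A''$, and we write $s = (s', s'')$ for $s \in Bt$. Let $B'$ be the projection of $B$ to $A'$, and let $B'' = B \cap A''$. Then $S' \leq B'$, $S'' \leq B''$, and $|B| = |B'||B''|$. We also have $|s^A| = |(s')^{A'}| \, |(s'')^{A''}|$. By Lemma \ref{fibers}, the non-empty fibers of $I(Bt) \rightarrow I(B't')$ are the sets $I(B''s)$, and for each of these $s''$ permutes the factors of $S''$ as $t''$ does. Applying the induction hypothesis first to each fiber, and then to $I(B't')$, gives both statements.
\end{proof}

\section{Results on Centralizers} \label{Cent}

\subsection{Groups with trivial Fitting subgroup}

The exponent $1/2$ in Theorem \ref{perm} and the weights in Proposition \ref{products} fit together to give the following.

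\begin{proposition} \label{Ffree}
Let $G \neq 1$ be a group with $F(G)=1$, and let $t$ be an automorphism of $G$ with $t^2=1$. Then
$$ [G : C_G(t)] \leq |G|^{2/3},$$
and the inequality is strict if $t$ is inner.
\end{proposition}
\begin{proof} The socle $S$ of $G$ is a direct product of non-abelian simple groups, and $C_G(S)=1$. So $G$ embeds in $\Aut(S)$. The restriction of $t$ to $S$ normalizes $G$, and induces the given automorphism on it. We may thus assume that $S \leq G \leq \Aut(S)$ and $t \in \Aut(S)$, with $t \in G$ if $t$ is inner. We must bound $|t^G|$.

With $\pi$ and $A$ as in Section \ref{Simple}, put $B = G \cap A$, $P = \pi(G)$, $\tau = \pi(t)$, and $n = |\tau^P|$. Since $\tau^P \subseteq I(P\tau)$, Theorem \ref{perm} gives
\begin{equation} \label{top}
n z^{-c(\tau)} \leq |P|^{1/2}.
\end{equation}

Let $H$ be the preimage of $C_P(\tau)$ in $G$, so that $t^G \cap Bt = t^H$. Since $B$ is normal in $H$, the set $t^H$ is a union of $e$ orbits of $B$, all of the same size $b = |t^B|$, where
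$$ e \leq [H:B] = |P|/n \quad \text{and} \quad |t^G| = neb.$$
Each of the $eb$ elements $s \in t^H$ lies in $I(Bt)$ and satisfies $|s^A| \geq b$. So Proposition \ref{products} gives
\begin{equation} \label{bottom}
e b^{3/2} \leq |B| z^{-c(\tau)}.
\end{equation}
Combining \eqref{top} and \eqref{bottom} with $ne \leq |P|$, we have
$$ |t^G|^{3/2} = (ne)^{1/2} \cdot n \cdot e b^{3/2} \leq |P|^{1/2} \cdot n z^{-c(\tau)} \cdot |B| \leq |P| |B| = |G|.$$

Now suppose that $t \in G$. If $\tau = 1$, then \eqref{bottom} is strict by Proposition \ref{products}. If $\tau \neq 1$, then the identity lies in $I(P\tau) = I(P)$ but not in $\tau^P$, and so \eqref{top} is strict.
\end{proof}

\subsection{Arbitrary groups}

We may now prove the main result.

\begin{theorem} \label{main}
Let $G$ be a finite group, and let $F = F(G)$.
\begin{enumerate}
\item[(i)] If $t$ is an automorphism of $G$ with $t^2=1$, then $|G| \leq T(F) \, |C_G(t)|^3$. In particular, $[G:F] \leq |C_G(t)|^3$.
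\item[(ii)] If $t \in G$ is an involution, then $|G| < T(F) \, |C_G(t)|^3$. In particular, $[G:F] < |C_G(t)|^3$.
\end{enumerate}
\end{theorem}
\begin{proof} Let $E = G \rtimes \langle t \rangle$ in (i), and let $E = G$ in (ii). Let $R$ be the largest solvable normal subgroup of $G$. Then $R$ is normal in $E$, and we have $F(R) = F$ and $F(G/R)=1$.

The image of $t^G$ in $E/R$ has $[G/R : C_{G/R}(t)]$ elements. This number is at most $[G:R]^{2/3}$, by Proposition \ref{Ffree} if $R \neq G$, and trivially if $R=G$. The elements of $t^G$ with a given image lie in a set $I(Rs)$. So by Theorem \ref{solvable},
\begin{equation} \label{final}
\frac{|G|}{|C_G(t)|} = |t^G| \leq [G:R]^{2/3} \, |R|^{2/3} \, T(F)^{1/3} = |G|^{2/3} \, T(F)^{1/3}.
\end{equation}
Cubing gives $|G| \leq T(F) |C_G(t)|^3$, and the bound on the index follows since $T(F) \leq |F|$.

In (ii), the inequality in \eqref{final} is strict. If $R \neq G$, this follows from Proposition \ref{Ffree}, as $t$ induces an inner automorphism of $G/R$. If $R=G$, it holds because the identity lies in $I(G)$ but not in $t^G$.
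\end{proof}

As noted in \cite{GuRo20}, if $G = \SL(2,q)$ with $q \geq 4$ even, then $F(G)=1$, $|G| = q^3-q$, and $|C_G(t)| = q$ for every involution $t$. So the exponent $3$ in Theorem \ref{main} cannot be lowered, and the right sides cannot be multiplied by any constant less than $1$. Theorem \ref{main} also contains the first inequality of \eqref{four}, in the following sharper form.

\begin{corollary} \label{recover}
If $t$ is an involution of a finite group $G$, and $F = F(G)$, then
$$ |G| < k(F) \, |C_F(t)| \, |C_G(t)|^3.$$
\end{corollary}
\begin{proof} Since $t^F \subseteq I(Ft)$, Lemma \ref{count} gives $[F:C_F(t)] \leq T(F)$. By the same lemma,
$$ T(F)^2 \leq k(F)|F| \leq k(F) \, |C_F(t)| \, T(F).$$
Thus $T(F) \leq k(F) |C_F(t)|$, and we apply Theorem \ref{main}(ii).
\end{proof}

Shunkov \cite{Sh72} proved that a periodic group which contains an involution with finite centralizer is locally finite. Hartley and Meixner \cite{HaMe80} showed that such a group has a subgroup of class at most $2$ whose index is bounded in terms of the order of that centralizer. If we ask only for a locally nilpotent subgroup, then a standard local argument gives the optimal exponent.

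\begin{corollary} \label{periodic}
Let $G$ be a periodic group, and let $t \in G$ be an involution with finite centralizer. Then $G$ has a locally nilpotent normal subgroup of index less than $|C_G(t)|^3$.
\end{corollary}
\begin{proof} The group $G$ is locally finite by \cite{Sh72}. For each finite subgroup $H$ containing $t$, we have $[H:F(H)] < |C_G(t)|^3$ by Theorem \ref{main}. Choose $H$ so that this index is maximal. If $H \leq K \leq L$ are finite subgroups, then $K \cap F(L) \leq F(K)$, and so
$$ [K:F(K)] \leq [K : K \cap F(L)] \leq [L:F(L)].$$
Taking $K=H$ shows that every finite subgroup containing $H$ attains the maximal index. So both inequalities are always equalities, that is, $F(K) = K \cap F(L)$ and $L = K F(L)$. The union $N$ of the subgroups $F(L)$ is then a locally nilpotent normal subgroup of $G$, with $G = HN$ and $H \cap N = F(H)$. Hence $[G:N] = [H:F(H)] < |C_G(t)|^3$.
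\end{proof}

\appendix
\section*{Appendix}

The first table gives the data for \eqref{Liecriterion}. Since $\lambda$ does not increase with $q$, in each line it is enough to test the smallest values of $r$ and $q$ which are not listed as exceptions, separately for each stated bound on $do^2$.

\bigskip

\noindent
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{| l | l | l | l |}
\hline
\textbf{Type} & $D-3r$ & \textbf{Bound for} $do^2$ & \textbf{Exceptions} \\
\hline
$A_3$, ${^2A_3}$ & $6$ & $1$ ($q$ even), $16$ ($q$ odd) & $q = 2, 3$ \\
\hline
$A_4$, ${^2A_4}$ & $12$ & $125$ & $q=2$ \\
\hline
$A_r$, ${^2A_r}$, $r \geq 5$ & $r^2-r$ & $(q+1)^3$ & none \\
\hline
$B_2$, $q \geq 3$ & $4$ & $2$ & $q = 3, 4, 5$ \\
\hline
$B_r$, $C_r$, $r \geq 3$ & $2r^2-2r$ & $2$ & $r=3$, $q=2$ \\
\hline
$D_r$, ${^2D_r}$, $r \geq 4$ & $2r^2-4r$ & $9$ ($q$ even), $576$ ($q$ odd) & none \\
\hline
$G_2$, $q \geq 3$ & $8$ & $1$ & none \\
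\hline
${^3D_4}$ & $16$ & $1$ & none \\
\hline
$F_4$, $E_6$, ${^2E_6}$, $E_7$, $E_8$ & $\geq 40$ & $27$ & none \\
\hline
\end{tabular}

\bigskip

\noindent
The second table gives the class numbers and orders, taken from \cite{Atlas}, of the groups left over in the proof of Proposition \ref{simple}. Here $o=2$ for $\PSU(4,3)$, and $o=1$ for all of the others. In every case we have $o^2k^3 < |S|$.

\bigskip

\noindent
\begin{tabular}{| l | r | r || l | r | r |}
\hline
$S$ & $k$ & $|S|$ & $S$ & $k$ & $|S|$ \\
\hline
$\Alt(7)$ & $9$ & $2520$ & $\PSU(3,3)$ & $14$ & $6048$ \\
\hline
$\Alt(8) \cong \PSL(4,2)$ & $14$ & $20160$ & $\PSU(4,2) \cong \PSp(4,3)$ & $20$ & $25920$ \\
\hline
$\Alt(9)$ & $18$ & $181440$ & $\PSL(4,3)$ & $29$ & $6065280$ \\
\hline
$\Alt(10)$ & $24$ & $1814400$ & $\PSU(4,3)$ & $20$ & $3265920$ \\
\hline
$M_{11}$ & $10$ & $7920$ & $\PSL(5,2)$ & $27$ & $9999360$ \\
\hline
$M_{12}$ & $15$ & $95040$ & $\PSU(5,2)$ & $47$ & $13685760$ \\
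\hline
$M_{22}$ & $12$ & $443520$ & $\PSp(4,4)$ & $27$ & $979200$ \\
\hline
$J_1$ & $15$ & $175560$ & $\PSp(4,5)$ & $34$ & $4680000$ \\
\hline
$J_2$ & $21$ & $604800$ & $\PSp(6,2)$ & $30$ & $1451520$ \\
\hline
$\PSL(3,3)$ & $12$ & $5616$ & & & \\
\hline
\end{tabular}

\end{document}
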